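\documentclass[aps,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\Jac}{{\cal J}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}
\title{The Jacobi Identity for the Generalized Peierls Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marolf's generalized Peierls bracket acts on gauge dependent functions of histories. It is built from an operator $F$, the sum of the Hessian of the action and an ``invariance breaking term,'' and is known to obey the Jacobi identity for two classes of such terms. We first find a condition that is necessary as well as sufficient: the covariant derivative of $F$ must be totally symmetric for some torsion-free connection on the space of histories that is local in spacetime. This holds for every Green hyperbolic $F$, on or off the space of solutions. We then determine which Lorenz-type terms give Lie algebras in Yang--Mills theory and obtain the sharp form of Marolf's second class. Finally, we show that the Jacobi identity is incompatible with full covariance. No Lie bracket of nonabelian Yang--Mills potentials in three or more dimensions is both gauge and Poincar\'e invariant, and no Lie bracket of metrics in four or more dimensions is diffeomorphism invariant, if it is regular at the vacuum and gives the linearized observables their usual brackets there. This last result holds whether or not the bracket is of Peierls type.
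\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

In \cite{Marolf}, Marolf used the methods of DeWitt \cite{DeWitt} to generalize the Peierls bracket \cite{Peierls} to gauge dependent functions on the space ${\cal H}$ of histories. Each choice of an invariance breaking term gives an antisymmetric bracket, and suitable choices reproduce the canonical, gauge fixed, and Feynman gauge algebras. The Jacobi identity, however, may fail. Marolf proved it on ${\cal H}$ for one family of terms (class I) and on the space ${\cal S}$ of solutions for another (class II), gave two examples in which it is violated, and left the question of necessity open.

Much has been learned about the Peierls bracket since then. Its off-shell Jacobi identity has been established in detail for hyperbolic actions \cite{DF,BD,BFR} and for gauge fixed Batalin--Vilkovisky actions \cite{FR}. In these cases the operator being inverted is a Hessian, as in class I. The on-shell bracket of observables has been identified with the inverse of the symplectic form \cite{Forger,Khavkine,BEFK} and extended to non-Lagrangian equations \cite{Sharapov}. The work closest to ours is that of Esposito and Stornaiolo \cite{ES}, who showed that the bracket of gauge invariants obeys the Jacobi identity either on ${\cal S}$ or for linear gauge conditions, and argued that this singles out linear gauges. Their conditions are again sufficient ones.

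Our goals here are to characterize all invariance breaking terms that lead to Lie algebras and to decide whether any of them respects the full symmetry of Yang--Mills theory or of general relativity. We know of no earlier answer to either question.

Section \ref{review} fixes notation and expresses the failure of the Jacobi identity through a single local tensor. Section \ref{histories} then proves our main result, that the identity holds exactly when the class I condition holds with respect to some local torsion-free connection. The proof constructs this connection using a division property of Green hyperbolic operators derived in appendix \ref{division}. Two obstructions are met along the way, and appendix \ref{fail} shows that the second can be present when the first is absent.

Section \ref{special} applies the criterion to a family of Yang--Mills gauges and to a Lie algebra outside both known classes. Section \ref{pull} turns to ${\cal S}$ and replaces the class II condition by a necessary and sufficient one. In section \ref{cov} we prove that fully covariant Lie brackets do not exist. Section \ref{dis} discusses the scope of these results.

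\section{The Bracket and its Jacobiator}
\label{review}

Subsection \ref{setup} recalls the construction of \cite{Marolf,DeWitt} and states our assumptions. Subsection \ref{jacobiator} derives the formulas on which the later sections rest. Because supports matter in what follows, we use operators in place of condensed indices.

\subsection{The Generalized Peierls Bracket}
\label{setup}

A history $\phi$ is a smooth section of a vector bundle over spacetime $M$. A {\it disturbance} $u,v,w$ is a smooth section of the same bundle, and $D_u$ is the derivative on ${\cal H}$ in the direction $u$. A {\it source} $a,b,c$ is a smooth, compactly supported section of the densitized dual bundle. We write $\la a,u\ra$ for the integrated pairing and $\dagger$ for the formal adjoint.

Let $S''$ be the Hessian of a local action whose gauge transformations are $\delta\phi=Q\xi$. An invariance breaking term is specified by a differential operator $P$ and an invertible symmetric ultralocal matrix $\eta$, and defines
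\begin{equation}
\label{F}
F=S''+P^\dagger\eta P .
\end{equation}
The coefficients of these operators are smooth functions of $x\in M$ and of finitely many derivatives of $\phi$ at $x$. We set
\begin{equation}
T(u;v,w)=\la (D_uF)v,w\ra ,
\end{equation}
which is $F_{ij,k}v^iw^ju^k$ in condensed notation and is symmetric in $v$ and $w$.

We call a bilinear operator {\it local} if it is a bidifferential operator with smooth coefficients, of finite order on each compact set. A local trilinear form, such as $T$, is the integral of an analogous expression in three arguments. Integration by parts writes it uniquely as the pairing of any one argument with a local operator in the other two. Such a form is defined whenever the supports of its arguments have compact intersection. An identity between local forms that holds for compactly supported arguments holds for all such triples, as is seen by inserting a cutoff equal to one near the intersection.

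We make the two assumptions that underlie the construction in \cite{Marolf,DeWitt}. The first is that $F$ is {\it Green hyperbolic} at each history considered. That is, $M$ carries a globally hyperbolic metric, which may depend on $\phi$, and there are linear maps $G^\pm$ from sources to disturbances with
\begin{equation}
\label{green}
FG^\pm a=-a,\qquad G^\pm Fw=-w,\qquad \supp G^\pm a\subset J^\mp(\supp a)
\end{equation}
for $w$ of compact support. Here $J^\pm$ denote the causal future and past, and mechanics is the case $M=\mathbb R$. We abbreviate
\begin{equation}
a^\pm=G^\pm a,\qquad \tilde a=\tilde Ga=a^+-a^- .
\end{equation}
It is shown in \cite{Baer} that the $G^\pm$ are unique, that they are continuous from $C_c^\infty$ to $C^\infty$, that $\la a,b^\pm\ra=\la b,a^\mp\ra$, and that the $\tilde a$ are precisely the solutions of $Fu=0$ with spatially compact support. We call these {\it free disturbances}.

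The second assumption is that the Green's functions vary with $\phi$ by the usual rule $\delta G^\pm=G^\pm\,\delta F\,G^\pm$:
\begin{equation}
\label{vary}
D_u\la a,G^\pm b\ra=T(u;a^\mp,b^\pm).
\end{equation}

It is also part of the definition of an invariance breaking term that ${\cal F}=PQ$ and its adjoint have Green's functions. We denote those of ${\cal F}$ by ${\cal G}^\pm$, with the conventions of (\ref{green}). Neither this fact nor the particular form (\ref{F}) is needed for the criterion of section \ref{histories}, which applies to any self-adjoint $F$ obeying (\ref{green}) and (\ref{vary}).

For functions whose differentials are sources, the generalized Peierls bracket is
\begin{equation}
\label{bracket}
(A,B)=\la dA,\tilde G\,dB\ra .
\end{equation}
It is of class I when $T$ is totally symmetric. It is of class II when ${\cal G}^+={\cal G}^-$ and the exterior derivative
\begin{equation}
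dP(u,v)=(D_uP)v-(D_vP)u
\end{equation}
vanishes identically.

\subsection{The Jacobiator}
\label{jacobiator}

As for any antisymmetric bracket of the form (\ref{bracket}), second derivatives cancel from the cyclic sum of $(A_1,(A_2,A_3))$. At a given history this sum therefore depends only on the three differentials, and it suffices to consider smeared fields $\phi(a)=\la a,\phi\ra$. By (\ref{vary}),
\begin{equation}
\label{J1}
\Jac(a,b,c)\equiv\cyc(\phi(a),(\phi(b),\phi(c)))
=\cyc\big[T(\tilde a;b^+,c^-)-T(\tilde a;b^-,c^+)\big].
\end{equation}
We say that the Jacobi identity holds at $\phi$ when $\Jac$ vanishes there for all sources.

The departure from class I is measured by
\begin{equation}
C(u,v;w)=T(u;v,w)-T(v;u,w),
\end{equation}
to which $S''$ does not contribute. The symmetry of $T$ in its last two arguments implies
\begin{equation}
\label{Ccyc}
\cyc C(u,v;w)=0 .
\end{equation}
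Expanding $\tilde a$ in (\ref{J1}) and grouping the terms according to the argument whose sign differs from the other two, we find
\begin{equation}
\label{J2}
\Jac(a,b,c)=\cyc\big[C(a^+,b^+;c^-)+C(a^-,b^-;c^+)\big].
\end{equation}
Every term contains both an advanced and a retarded disturbance and so converges.

Now let $w$ have compact support and take $c=-Fw$, so that $c^\pm=w$. By (\ref{Ccyc}), $C(b^\pm,w;a^\mp)+C(w,a^\mp;b^\pm)=-C(a^\mp,b^\pm;w)$, and (\ref{J2}) reduces to
\begin{equation}
\label{first}
\Jac(a,b,-Fw)=C(\tilde a,\tilde b;w).
\end{equation}
This is the first obstruction to the Jacobi identity. Its vanishing says that the distribution $\ker F$ on ${\cal H}$ is involutive.

\section{Lie Brackets on the Space of Histories}
\label{histories}

A {\it local connection} at $\phi$ is a local bilinear operator $\Gamma(u,v)$ taking two disturbances to a third. It plays the role of the Christoffel symbols $\Gamma^i_{jk}u^jv^k$. Its torsion is $\tau(u,v)=\Gamma(u,v)-\Gamma(v,u)$, and it assigns to $F$ the covariant derivative
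\begin{equation}
(\nabla_uF)(v,w)=T(u;v,w)-\la Fw,\Gamma(u,v)\ra-\la Fv,\Gamma(u,w)\ra .
\end{equation}
When $\tau=0$, this derivative is totally symmetric if and only if
\begin{equation}
\label{codazzi}
C(u,v;w)=\la Fv,\Gamma(u,w)\ra-\la Fu,\Gamma(v,w)\ra .
\end{equation}
The purpose of this section is to prove the following criterion.

\begin{quote}
{\it The generalized Peierls bracket obeys the Jacobi identity at a history $\phi$ if and only if $\nabla F$ is totally symmetric for some torsion-free local connection at $\phi$.}
\end{quote}

Class I is the case $\Gamma=0$. Equation (\ref{codazzi}) is the Codazzi equation familiar from the theory of statistical manifolds \cite{Lauritzen}. In finite dimensions it is always solved by the Levi-Civita connection of $F$. Here that connection would contain a Green's function, so the content of the criterion lies in the word ``local.'' No condition is placed on the curvature. Note also that $F$ is held fixed. This differs from the use of a connection, mentioned in \cite{Marolf}, to replace $S''$ by a covariant Hessian.

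Subsection \ref{torsion} proves sufficiency and subsection \ref{construct} proves necessity.

\subsection{The Jacobiator as Torsion}
\label{torsion}

Suppose that (\ref{codazzi}) holds for some local $\Gamma$, which need {\it not} be torsion-free. Its cyclic sum, together with (\ref{Ccyc}), gives
\begin{equation}
\label{taucyc}
\cyc\la Fu,\tau(v,w)\ra=0 .
\end{equation}
Substituting (\ref{codazzi}) in (\ref{J2}) and using $Fa^\pm=-a$, we obtain
\begin{equation}
\label{J3}
\Jac(a,b,c)=\cyc\la a,\tau(b^+,c^-)+\tau(b^-,c^+)\ra .
\end{equation}

We now apply (\ref{taucyc}) twice. For the triple $(a^\mp,b^\pm,c^\pm)$ it reads
\begin{equation}
\la a,\tau(b^\pm,c^\pm)\ra+\la b,\tau(c^\pm,a^\mp)\ra+\la c,\tau(a^\mp,b^\pm)\ra=0 .
\end{equation}
Summing cyclically and comparing with (\ref{J3}) shows that $\cyc\la a,\tau(b^\pm,c^\pm)\ra=-\Jac$ for either sign. Hence
\begin{equation}
\label{three}
\cyc\la a,\tau(\tilde b,\tilde c)\ra=-3\Jac(a,b,c).
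\end{equation}
For the triple $(a^\mp,b^\pm,\tilde c)$ it reads $\la a,\tau(b^\pm,\tilde c)\ra=-\la b,\tau(\tilde c,a^\mp)\ra$. The difference of the two signs is $\la a,\tau(\tilde b,\tilde c)\ra=\la b,\tau(\tilde c,\tilde a)\ra$, so the three terms in (\ref{three}) are equal and
\begin{equation}
\label{second}
\Jac(a,b,c)=-\la a,\tau(\tilde b,\tilde c)\ra .
\end{equation}
This is the second obstruction. In particular, the Jacobi identity holds whenever (\ref{codazzi}) has a torsion-free local solution.

\subsection{Construction of the Connection}
\label{construct}

For the converse we need two facts about a local bilinear operator $K$, both proved in appendix \ref{division}.
\begin{itemize}
\item[(D1)] If $K(y,\tilde b)=0$ for all sections $y$ and all sources $b$, then $K(y,v)=K_1(y,Fv)$ for some local $K_1$.
\item[(D2)] If $K$ is antisymmetric and $K(\tilde a,\tilde b)=0$ for all sources $a,b$, then $K(u,v)=K_1(Fu,v)-K_1(Fv,u)$ for some local $K_1$.
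\end{itemize}

Assume that $\Jac=0$ at $\phi$ and write $C(u,v;w)=\la K(u,v),w\ra$. By (\ref{first}), (D2) applies to $K$. The local connection defined by $\la a,\Gamma(v,w)\ra=-\la K_1(a,v),w\ra$ then solves (\ref{codazzi}). It remains to remove its torsion, which we do by an argument of the Koszul type used in the theory of local conservation laws \cite{BBH}.

By (\ref{second}), $\tau$ vanishes on pairs of free disturbances. A second use of (D2) gives a local trilinear form $\beta$, in two sources and a disturbance, such that
\begin{equation}
\label{beta}
\la a,\tau(v,w)\ra=\beta(a,Fv,w)-\beta(a,Fw,v).
\end{equation}
Write $\beta=\mu+\rho$, with $\mu$ symmetric and $\rho$ antisymmetric in the two sources. On inserting (\ref{beta}) in (\ref{taucyc}), the terms in $\mu$ cancel and leave
\begin{equation}
\label{rho}
\cyc\rho(Fu,Fv,w)=0 .
\end{equation}
For the triple $(a^+,b^-,\tilde c)$ this says that $\rho(a,b,\tilde c)=0$. By (D1), then, $\rho(a,b,w)=\sigma(a,b,Fw)$ for a local form $\sigma$, which we may antisymmetrize in its first two arguments. For the triple $(a^+,b^-,c^+)$, (\ref{rho}) now gives $\cyc\sigma(a,b,c)=0$.

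Define
\begin{equation}
\nu(a,b,c)=-\tfrac13\big[\sigma(b,c,a)+\sigma(a,c,b)\big],
\end{equation}
which is symmetric in $a$ and $b$. The two properties of $\sigma$ imply
\begin{align}
\nu(a,b,c)-\nu(a,c,b)&=-\tfrac13\big[2\sigma(b,c,a)-\sigma(c,a,b)-\sigma(a,b,c)\big]\nonumber\\
&=-\sigma(b,c,a)=\sigma(a,b,c)-\sigma(a,c,b).
\end{align}
Thus (\ref{beta}) remains true when $\beta$ is replaced by
\begin{equation}
\hat\mu(a,b,w)=\mu(a,b,w)+\nu(a,b,Fw),
\end{equation}
and $\hat\mu$ is symmetric in its sources. Finally, set
\begin{equation}
\la a,\hat\Gamma(v,w)\ra=\la a,\Gamma(v,w)\ra-\hat\mu(a,Fv,w).
\end{equation}
This local connection is torsion-free by (\ref{beta}). Replacing $\Gamma$ by $\hat\Gamma$ changes the right side of (\ref{codazzi}) by $\hat\mu(Fu,Fv,w)-\hat\mu(Fv,Fu,w)=0$. The criterion is proved.

The argument treats one history at a time, which is all that the Jacobi identity requires. More is true if, at each point of $M$, the principal symbol of $F$ is invertible for at least one covector, as it is for wave operators. Appendix \ref{division} shows that the coefficients of $K_1$ are then smooth functions of finitely many derivatives of those of $K$ and $F$. Our other steps were symmetrizations and integrations by parts. In this case the coefficients of $\hat\Gamma$ are smooth functions of $x$ and of finitely many derivatives of $\phi$ at $x$, just as are those of $F$.

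\section{Special Cases}
\label{special}

We now illustrate the two directions of the criterion. Subsection \ref{lorenz} exhibits a family of terms for which class I is necessary, and subsection \ref{new} gives a Lie algebra that belongs to neither class. In both, $M$ is Minkowski space of dimension $n\ge2$.

\subsection{Lorenz-type Terms in Yang--Mills Theory}
\label{lorenz}

Let $\phi_\mu$ be a potential with values in a compact Lie algebra $\mathfrak g$, which may be abelian, and consider
\begin{equation}
\label{Plorenz}
Pv=\partial^\mu v_\mu+\Lambda(x,\phi(x))\,v ,
\end{equation}
where $\Lambda$ is any smooth matrix function. Take $\eta$ to be the constant multiple of the invariant inner product for which the principal part of $F$ is the wave operator. We will show that {\it the bracket is a Lie bracket on ${\cal H}$ if and only if $\Lambda$ is independent of $\phi$}.

Put $\Lambda'(u,v)=(D_u\Lambda)v$, which contains no derivatives of $u$ or $v$. Up to a constant factor,
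\begin{equation}
\label{Clorenz}
C(u,v;w)=\int\big\{[\Lambda'(u,v)-\Lambda'(v,u)]\cdot Pw+Pv\cdot\Lambda'(u,w)-Pu\cdot\Lambda'(v,w)\big\}.
\end{equation}
If $\Lambda'=0$ the term is of class I. Conversely, suppose that the Jacobi identity holds at $\phi$. By (\ref{first}), the coefficient of $w$ in (\ref{Clorenz}), after an integration by parts, vanishes at each point $x$ for all free $u$ and $v$. Since $F$ is a wave operator, the values and first derivatives of free disturbances at $x$ may be prescribed at will.

Given a covector $\omega$ and $t,t'\in\mathfrak g$, choose $k$ and $\omega'$ with $k\cdot\omega=0$ and $k\cdot\omega'=1$. Take $u(x)=0$ and $\partial_\nu u_\mu(x)=k_\nu\omega'_\mu t'$, and contract the coefficient of $w$ with $\omega\otimes t$. The first term of (\ref{Clorenz}) contributes a multiple of $k\cdot\omega$ and the second vanishes with $u(x)$. The third gives $t'\cdot\Lambda'(v(x),\omega\otimes t)=0$. Hence $\Lambda'$ vanishes at $(x,\phi(x))$, as claimed.

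In particular, for nonabelian $\mathfrak g$, DeWitt's choice of the covariant divergence for $P$ violates the Jacobi identity for gauge dependent functions at every history. Within the family (\ref{Plorenz}), the linear gauges favored in \cite{ES} are the only ones allowed.

\subsection{A Lie Algebra in Neither Class}
\label{new}

The conclusion changes when $P$ may contain higher derivatives. In Maxwell theory, let $f$ be the field strength of $\phi$ and let $\lambda=f_{\mu\nu}f^{\mu\nu}$, with first and second variations $\lambda'(v)$ and $\lambda''(u,v)$. The operator $\Phi v=v+d\lambda'(v)$ has the local inverse $v\mapsto v-d\lambda'(v)$, because $\lambda$ is gauge invariant. Choose
\begin{equation}
Pv=\partial^\mu(\Phi v)_\mu=\partial^\mu v_\mu+\Box\lambda'(v),
\end{equation}
with $\eta$ as above. Since $S''d=0$, we have $F=\Phi^\dagger F_0\Phi$, where $F_0$ is the Feynman gauge operator, so that $F$ is Green hyperbolic. The torsion-free connection $\Gamma(u,v)=d\lambda''(u,v)$ satisfies $\Phi\Gamma(u,v)=(D_u\Phi)v$, and therefore $\nabla F=0$. The bracket is thus a Lie bracket on all of ${\cal H}$. It is in fact Feynman gauge for the variable $\phi+d\lambda$.

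This term is not of class I, because $C(u,d\xi;u)=\eta\int\Box\xi\,\Box\lambda''(u,u)$ does not vanish identically. It is not of class II, because ${\cal F}=\Box$ has distinct advanced and retarded Green's functions.

\section{Pull Backs to the Space of Solutions}
\label{pull}

On ${\cal S}$ we have $S''Q=0$, which leads to DeWitt's identity $G^\pm P^\dagger\eta=Q{\cal G}^\pm$ \cite{DeWitt} and so to
\begin{equation}
\tilde GS''=-Q({\cal G}^+-{\cal G}^-)P .
\end{equation}
As in \cite{Marolf}, the bracket pulls back to ${\cal S}$ when the equations of motion have vanishing brackets there, which is to say when this operator is zero. Since our criterion applies at each history separately, the bracket gives a Lie algebra on ${\cal S}$ exactly when, at every solution, $Q({\cal G}^+-{\cal G}^-)P=0$ and (\ref{codazzi}) has a torsion-free local solution.

The answer is more explicit in the setting of class II.

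\begin{quote}
{\it If ${\cal G}^+={\cal G}^-$ at a solution $\phi$, the Jacobi identity holds there if and only if $dP(u,v)=0$ for all spatially compact $u$ and $v$ annihilated by both $S''$ and $P$.}
\end{quote}

To see this, note that DeWitt's identity gives $\tilde GP^\dagger=0$, and hence $P\tilde G=0$. The free disturbances are therefore exactly those named in the statement. Moreover, $p_a\equiv Pa^+=Pa^-$ has compact support. The Hessian drops out of (\ref{J1}), and the rest of $T(u;v,w)$ is
\begin{equation}
\la\eta Pw,(D_uP)v\ra+\la\eta Pv,(D_uP)w\ra+\la(D_u\eta)Pv,Pw\ra .
\end{equation}
The last term takes the same value on $(b^+,c^-)$ as on $(b^-,c^+)$ and cancels. The other two give
\begin{equation}
\Jac(a,b,c)=\cyc\big[\la\eta p_c,(D_{\tilde a}P)\tilde b\ra-\la\eta p_b,(D_{\tilde a}P)\tilde c\ra\big]
=\cyc\la\eta p_c,dP(\tilde a,\tilde b)\ra ,
\end{equation}
which proves sufficiency. For necessity, let $\zeta$ have compact support. Then so does $w=-Q{\cal G}^\pm\zeta$, and the source $c=-Fw$ has $\tilde c=0$ and $p_c=\zeta$. Thus $\Jac(a,b,c)=\la\eta\zeta,dP(\tilde a,\tilde b)\ra$ with $\zeta$ arbitrary.

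\section{Covariant Brackets}
\label{cov}

Feynman gauge in Yang--Mills theory yields a Lie bracket that is Poincar\'e invariant, but gauge transformations do not preserve it. DeWitt's term has both symmetries, but we have seen that it violates the Jacobi identity. In view of subsection \ref{new}, one might hope to repair this with higher derivatives or with some nonlocal construction. We now show that no repair exists, in Yang--Mills theory or in gravity.

Subsection \ref{invariant} states the result and evaluates $\Jac$ on sources that generate gauge transformations. Subsection \ref{sources} shows that Poincar\'e invariance forces such sources to exist, and subsection \ref{value} chooses them so that $\Jac\neq0$. The middle step is a form of the observation of Weinberg \cite{Weinberg} and Strocchi \cite{Strocchi} that a Lorentz covariant potential cannot carry only physical modes.

\subsection{Invariant Brackets}
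\label{invariant}

Let $\bar g$ be the Minkowski metric in $n$ dimensions, with signature $(-+\cdots+)$. We treat two cases, labelled by a spin $s$. For $s=1$, $\phi$ is a potential for a compact nonabelian Lie algebra $\mathfrak g$, the vacuum is $\phi_0=0$, and $n\ge3$. For $s=2$, $\phi$ is the metric of general relativity, $\phi_0=\bar g$, and $n\ge4$. Gauge transformations are $\delta_\xi\phi=Q\xi+L_\xi(\phi-\phi_0)$, where $Q$ now refers to the vacuum:
\begin{align}
s=1:&\qquad Q\xi=d\xi, & L_\xi v&=[\xi,v],\nonumber\\
s=2:&\qquad (Q\xi)_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu, & L_\xi v&={\cal L}_\xi v .
\end{align}
Here ${\cal L}_\xi$ is the Lie derivative. In both cases
\begin{equation}
\label{closure}
L_\xi Q\zeta-L_\zeta Q\xi=Q[\xi,\zeta].
\end{equation}
We identify sources with compactly supported disturbances by means of $\bar g$ and the inner product on $\mathfrak g$. A source is {\it conserved} if $\dv a=0$, so that $\phi(a)$ is an observable of the linearized theory.

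Consider any antisymmetric bracket with the following properties.
\begin{itemize}
\item[(a)] {\it Regularity.} At $\phi_0$, $(\phi(a),\phi(b))=\la a,\Pi b\ra$ for a linear map $\Pi$ from sources to smooth disturbances, and $(B,\phi(a))=D_{\Pi a}B$ whenever $B$ is a bracket of two smeared fields.
\item[(b)] {\it Invariance.} At $\phi_0$, the Poincar\'e generators and the $\delta_\xi$, for smooth $\xi$ of any support, act as derivations of the bracket of smeared fields. Explicitly, $\Pi$ commutes with the Poincar\'e generators and
\begin{equation}
\label{inv}
D_{Q\xi}(\phi(a),\phi(b))=\la a,L_\xi\Pi b\ra-\la b,L_\xi\Pi a\ra .
\end{equation}
\item[(c)] {\it Correspondence.} On conserved sources, $\la a,\Pi b\ra$ is the Peierls bracket of the linearized theory.
\end{itemize}
For $s=2$, Poincar\'e invariance is the case $Q\xi=0$ of (\ref{inv}). From (c) we need only that
\begin{equation}
\label{corr}
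\la a,\Pi j\ra=\la a,\Delta j\ra
\end{equation}
when $a$ and $j$ are conserved and, for $s=2$, $j$ is traceless. Here $\Delta$ is a nonzero constant multiple of the commutator function of $\Box$, acting on each component. We will prove the following.

\begin{quote}
{\it Every bracket with properties (a), (b), and (c) violates the Jacobi identity at $\phi_0$.}
\end{quote}

Only derivatives along the gauge orbit of $\phi_0$ will be used, so this applies to brackets on ${\cal S}$ as well as on ${\cal H}$. Neither locality nor causality is assumed.

The result covers every generalized Peierls bracket with a gauge and Poincar\'e covariant invariance breaking term, of any differential order. Indeed, gauge covariance of $F$ at $\phi_0$ is the identity $T(Q\xi;v,w)=-\la Fv,L_\xi w\ra-\la Fw,L_\xi v\ra$. Being local, it holds for $\xi$ of any support, and with (\ref{vary}) it gives (\ref{inv}) for $\Pi=\tilde G$. Poincar\'e invariance passes from $F$ to $G^\pm$ by uniqueness. Property (c) is DeWitt's result that, at a solution, the bracket of conserved sources is independent of the invariance breaking term \cite{DeWitt,Marolf}.

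To begin the proof, suppose that $\Pi a=Q\xi$, $\Pi b=Q\zeta$, and $\Pi c=Q\chi$. By (a), $\Jac=-\cyc D_{\Pi a}(\phi(b),\phi(c))$, and every term is fixed by (\ref{inv}). Using (\ref{closure}), we find
\begin{equation}
\label{Jgauge}
\Jac(a,b,c)=\la a,Q[\zeta,\chi]\ra+\la b,Q[\chi,\xi]\ra+\la c,Q[\xi,\zeta]\ra .
\end{equation}
If $a$ and $b$ are conserved, only the last term survives.

\subsection{Sources that Generate Gauge Transformations}
\label{sources}

The Lorentz generators are $M_{\alpha\beta}=x_\alpha\partial_\beta-x_\beta\partial_\alpha+\Sigma_{\alpha\beta}$. The spin part vanishes on scalars, acts on covectors by $(\Sigma_{\alpha\beta}v)_\sigma=\bar g_{\sigma\alpha}v_\beta-\bar g_{\sigma\beta}v_\alpha$, and acts on a tensor by the sum of such terms over its indices. The orbital parts cancel from the Pauli--Lubanski operators
\begin{equation}
W_{\alpha\beta\gamma}=\cyc M_{\alpha\beta}\partial_\gamma=\cyc\Sigma_{\alpha\beta}\partial_\gamma .
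\end{equation}
Any polynomial in $W$ and $\partial$ commutes with $\Pi$ by (b). It also commutes with $\Delta$, $\dv$, and $Q$. We will use three such polynomials, $X$, $U$, and $Y$.

The first is built from $Z=-\frac16W^{\alpha\beta\gamma}W_{\alpha\beta\gamma}$. On fields proportional to $e^{k\cdot x}$ with $k$ timelike, $Z$ is $k^2$ times the Casimir operator of the rotations that fix $k$. Its eigenvalue on traceless symmetric spatial tensors of rank $\ell$ is $k^2\ell(\ell+n-3)$. It follows that
\begin{align}
s=1:&\qquad X\equiv Q\dv=\Box-\frac{Z}{n-2},\nonumber\\
s=2:&\qquad X\equiv Q(\Box\dv-d\dv\dv)=-\frac{Z\,[Z-2(n-1)\Box]}{n(n-2)} .
\label{X}
\end{align}
To check this, go to the rest frame of $k$. Both sides of the first line are $k^2$ times the projector onto the component $v_0$, and both sides of the second are $(k^2)^2$ times the projector onto the components $v_{0i}$. Polynomials that agree for timelike $k$ agree everywhere.

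For any source $w$, (\ref{X}) shows that $\Pi Xw=X\Pi w$ has the form $Q\chi$. We will take $c=Xw$. Note that $X$ is self-adjoint and that
\begin{equation}
\label{XQ}
XQ\xi=\Box^sQ\xi ,
\end{equation}
provided, for $s=2$, that $\dv\xi=0$.

The second polynomial is $U=W_{21\gamma}\partial^\gamma$. On a covector,
\begin{equation}
(Uv)_\sigma=\bar g_{\sigma2}(\Box v_1-\partial_1\dv v)-\bar g_{\sigma1}(\Box v_2-\partial_2\dv v)+\partial_\sigma(\partial_1v_2-\partial_2v_1),
\end{equation}
and on a tensor $U$ acts by the sum of this expression over the indices. Thus, if $\Box u=0$ and $\dv u=0$,
\begin{equation}
\label{U}
Uu=Q\xi,\qquad
\xi=\partial_1u_2-\partial_2u_1\ \ (s=1),\qquad
\xi_\nu=\partial_1u_{2\nu}-\partial_2u_{1\nu}\ \ (s=2).
\end{equation}
For $s=2$ this $\xi$ is divergence-free.

The third is $Y=1$ for $s=1$ and
\begin{equation}
Y=W_{123}^3+(\partial_1^2+\partial_2^2+\partial_3^2)W_{123}
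\end{equation}
for $s=2$. On covectors $W_{123}$ is minus the curl in the directions $1,2,3$. Since ${\rm curl}^3=-\nabla^2{\rm curl}$, this $Y$ annihilates all covectors. Since $U$ annihilates all scalars, in both cases $UY$ annihilates gauge parameters, and so $UYQ=QUY=0$. Equivalently, $(UY)^\dagger$ takes every source to a conserved one.

Now let $j$ be a conserved source, traceless if $s=2$, and put $a=UYj$, which is again conserved. Applying (\ref{corr}) to $j$ and to the sources in the range of $(UY)^\dagger$, we obtain
\begin{equation}
\label{Pia}
\Pi a=UY\Pi j=UY\Delta j=Q\xi ,
\end{equation}
where $\xi$ is given by (\ref{U}) with $u=Y\Delta j$. Let $b$ and $\zeta$ be obtained in the same way from a second source $j'$. The commutator of divergence-free vector fields is divergence-free, so (\ref{Jgauge}) and (\ref{XQ}) yield
\begin{equation}
\label{universal}
\Jac(UYj,\,UYj',\,Xw)=\la w,\Box^sQ[\xi,\zeta]\ra .
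\end{equation}
The right side is the same for all brackets with properties (a)--(c).

\subsection{A Nonvanishing Jacobiator}
\label{value}

It remains to choose $j$ and $j'$, which may be complex because $\Jac$ is trilinear. Listing lower components, with all further components zero, let
\begin{equation}
k=(1,1,0),\qquad \bar k=\tfrac12(-1,1,0),\qquad
e=(0,0,1)\ \ (s=1),\qquad e=(0,0,1,i)\ \ (s=2),
\end{equation}
and define $N_\mu=e_\mu\,\bar k\cdot\partial-\bar k_\mu\,e\cdot\partial$. Then $\partial^\mu N_\mu=0$ and $N_\mu e^{ik\cdot x}=ie_\mu e^{ik\cdot x}$, and for $s=2$ also $N^\mu N_\mu=0$. For a test function $f$ and $t\in\mathfrak g$, we may therefore take
\begin{equation}
j_\mu=t\,N_\mu f\ \ (s=1),\qquad j_{\mu\nu}=N_\mu N_\nu f\ \ (s=2).
\end{equation}
Let $k'$, $\bar k'$, and $e'$ be obtained by exchanging the axes $1$ and $2$. Define $j'$ from them, using a second function $f'$ and, for $s=1$, an element $t'$ with $[t,t']\ne0$.

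Fix a bounded open set $O$. Cutting off the Cauchy data of a plane wave far from $O$ gives a spatially compact solution of the wave equation. We can thus choose $f$ and $f'$ so that $\Delta f=e^{ik\cdot x}$ and $\Delta f'=e^{ik'\cdot x}$ on $O$.

For $s=1$, (\ref{U}) shows that on $O$ the parameters $\xi$ and $\zeta$ are nonzero multiples of $t\,e^{ik\cdot x}$ and $t'e^{ik'\cdot x}$. For $s=2$, $W_{123}$ acts on the first wave as $i\Sigma_{23}$, with eigenvalue $-2$ on $e\otimes e$, and on the second as $i\Sigma_{31}$, with eigenvalue $+2$ on $e'\otimes e'$. Hence $Y$ multiplies them by $-6$ and $+6$, and $\xi$ and $\zeta$ are nonzero multiples of $e\,e^{ik\cdot x}$ and $e'e^{ik'\cdot x}$. Since $e\cdot k'=e'\cdot k=1$, we conclude that on $O$ the commutator $[\xi,\zeta]$ is a nonzero multiple of
\begin{equation}
[t,t']\,e^{ip\cdot x}\ \ (s=1),\qquad (e'-e)\,e^{ip\cdot x}\ \ (s=2),
\end{equation}
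where $p=k+k'=(2,1,1)$. Because $p^2=-2$, neither $Q$ nor $\Box$ annihilates such a wave. Equation (\ref{universal}) is therefore nonzero for a suitable $w$ supported in $O$, which completes the proof.

The restrictions on the algebra and the dimension cannot be removed. For abelian $\mathfrak g$, Feynman gauge has properties (a)--(c) and obeys the Jacobi identity. For $s=1$, $n=2$ and for $s=2$, $n=3$, the Peierls bracket of conserved sources vanishes, so the zero bracket does as well.

\section{Discussion}
\label{dis}

We have found that one condition accounts for all generalized Peierls Lie algebras: $F$ must satisfy the Codazzi equation for a torsion-free local connection. The proof also supplies a test. One checks that $C$ vanishes on pairs of free disturbances, divides it by $F$, and checks that the torsion of the quotient vanishes on the same pairs. By (\ref{second}), the outcome does not depend on which quotient is used.

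We have also found a limit to the covariance of such algebras. In Yang--Mills theory a Lie bracket of potentials must give up gauge or Poincar\'e invariance, and in gravity a Lie bracket of metrics must give up diffeomorphism invariance. This is consistent with the Batalin--Vilkovisky construction \cite{FR}, whose bracket is invariant under the BRST operator but not under the gauge group. Our argument does not exclude brackets that are singular at the vacuum, such as those which use curvature invariants as coordinates.

Two limitations should be kept in mind. Our statements concern the Jacobiator, and the choice of a space of functions closed under the bracket is a separate analytic question (see \cite{BFR}). Also, although the criterion holds for every Green hyperbolic $F$, we have shown that the connection can be chosen to depend smoothly on $\phi$ only under the condition on the principal symbol in subsection \ref{construct}.

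\appendix

\section{Dividing by a Green Hyperbolic Operator}
\label{division}

This appendix proves (D1) and (D2). The quotient $K_1$ will be obtained from $K$ by a pointwise linear map. By a partition of unity, we may therefore assume that the coefficients of $K$ are supported in a compact set ${\cal K}$ and that $K$ has order at most $r$ in each argument.

Let $V^r_x$ be the finite dimensional space of linear functionals of a disturbance and its first $r$ derivatives at $x$, and let $\hat V^q_x$ be the analogous space for sources. If $F$ has order $m$, composition with $F$ is a smooth bundle map
\begin{equation}
F^t:\hat V^q\to V^{q+m},\qquad \theta\mapsto\theta\circ F .
\end{equation}
It is injective on each fiber, since $\theta\circ F=0$ implies $\theta(a)=-\theta(Fa^+)=0$ for every source. Its image ${\cal N}$ is thus a smooth subbundle.

Let $A_x\subset V^r_x$ consist of the functionals that annihilate every free disturbance. We claim that there is a $q\ge r$ for which $A_x\subset{\cal N}_x$ at all $x\in{\cal K}$. Given $\psi\in A_x$, define
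\begin{equation}
\theta(a)=-\psi(a^+)=-\psi(a^-).
\end{equation}
Then $\theta\circ F=\psi$ by (\ref{green}), and $\theta$ is a distribution by the continuity of $G^+$. The two expressions show that its support lies in $J^+(x)\cap J^-(x)=\{x\}$.

Continuity also provides an integer $q\ge r$ such that the $C^r$ norm of $a^+$ on ${\cal K}$ is bounded by a multiple of the $C^q$ norm of $a$, for all $a$ supported in a fixed compact neighborhood of ${\cal K}$. So $\theta$ has order at most $q$, with $q$ independent of $x$ and $\psi$. A distribution of order at most $q$ supported at a point is a combination of derivatives of order at most $q$ of the delta function (Theorem 2.3.4 of \cite{Hormander}). Thus $\theta\in\hat V^q_x$, which proves the claim.

Choose a fiber metric on $V^{q+m}$, let $\pi$ be the orthogonal projector onto ${\cal N}$, and write $\pi=F^t\iota$, where $\iota$ is a smooth bundle map into $\hat V^q$. We suppress the index labelling the values of $K$. In case (D1), the second tensor factor of $K_x$ lies in $A_x$. Hence $K=(1\otimes\pi)K$, and we take $K_1=(1\otimes\iota)K$.

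In case (D2), $K_x$ lies in $A_x\otimes V^r_x+V^r_x\otimes A_x$ and is annihilated by $(1-\pi)\otimes(1-\pi)$. Equivalently,
\begin{equation}
K=\big[\pi\otimes(1-\tfrac12\pi)\big]K+\big[(1-\tfrac12\pi)\otimes\pi\big]K .
\end{equation}
Since $K$ is antisymmetric, the second term is minus the first with its arguments exchanged. We may therefore take $K_1=[\iota\otimes(1-\frac12\pi)]K$.

Finally, suppose that the principal symbol of $F$ at each point is invertible for one covector, and hence for a dense set of covectors. Then $F^t$ raises the order of every nonzero $\theta$ by exactly $m$, so that $q=r$ will do at all points and all such histories, and no partition of unity is needed. For a fixed fiber metric, $\pi$ and $\iota$ are smooth functions of the matrix $F^t$, and so of finitely many derivatives of the coefficients of $F$. This is the statement used at the end of subsection \ref{construct}.

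\section{A Failure Caused by Torsion Alone}
\label{fail}

In this appendix we show that the vanishing of (\ref{first}) does not imply the Jacobi identity. Consider two coordinates $q^1(t)$ and $q^2(t)$ on which the action does not depend, so that $S''=0$ and $Q=1$ in this sector. Choose $P=d/dt$ and $\eta={\rm diag}(1,h)$ with $h=\exp\dot q^1$. Then
\begin{equation}
Fu=-\Big(\ddot u^1,\ \frac{d}{dt}(h\dot u^2)\Big),\qquad
C(u,v;w)=\int h\,(\dot u^1\dot v^2-\dot v^1\dot u^2)\,\dot w^2\,dt ,
\end{equation}
where the superscripts label components. An integration by parts shows that (\ref{codazzi}) holds with
\begin{equation}
\Gamma(u,w)=\big(-h\,\dot u^2w^2,\ \dot u^1w^2\big).
\end{equation}
In particular, $C(u,v;w)$ vanishes for free $u$ and $v$, and $\ker F$ is involutive. However, the free disturbances $u=(t,0)$ and $w=(0,1)$ have $\tau(u,w)=(0,1)$. By (\ref{second}), the Jacobi identity fails at every history.

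\end{document}
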